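\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{On the variational characterization\\ of the discrete KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We modify the dilogarithmic Lagrangian 3-form of the discrete KP (dKP) equation so that its Euler-Lagrange equations become equivalent to dKP alone, both on the root lattice $Q(A_N)$ and on $\Z^N$, $N\ge4$. For the unmodified form we show that the known description of the solutions holds on $Q(A_N)$ but fails on $\Z^4$. We also prove a converse. Up to point transformations, dKP and its linearizations are the only consistent equations of octahedron type with a non-trivial pluri-Lagrangian 3-form on $Q(A_N)$, and this form is unique up to a factor and trivial terms. The other four equations of the Adler-Bobenko-Suris list have no such form on either lattice.
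\end{abstract}

\section{Introduction}

The theory of Lagrangian multiforms, or pluri-Lagrangian systems, goes back to Lobb and Nijhoff \cite{LN}. Its first three-dimensional example, due to Lobb, Nijhoff and Quispel \cite{LNQ}, is a 3-form for the dKP equation. Boll, Petrera and Suris \cite{BPS} carried this form over to the root lattice. Their main theorem says that, on a four-dimensional cell of $Q(A_N)$ or of $\Z^N$, every solution of the Euler-Lagrange equations solves either dKP or its image $\mathrm{dKP}^-$ under $x\mapsto x^{-1}$. They left open the variational formulation of the other octahedron-type equations classified in \cite{ABS}.

Since then, Nijhoff \cite{N} has given a 3-form for the lattice potential KP equation whose exterior derivative has a double zero on solutions. In two dimensions, Richardson and Vermeeren \cite{RV} have found 2-forms whose Euler-Lagrange equations are equivalent to the underlying quad-equations. The present paper adds the following.
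\begin{itemize}
\item We remove the branch $\mathrm{dKP}^-$. One additional term in the 3-form makes the Euler-Lagrange equations exactly equivalent to dKP on both lattices.
\item We show that on $\Z^N$ even the alternative ``dKP or $\mathrm{dKP}^-$'' is false without this term.
\item We let both the equation and the 3-form be arbitrary and classify the resulting pairs. For non-trivial 3-forms, this answers the question of \cite{BPS} in the negative.
\end{itemize}

We need some definitions. The cells of the two lattices are recalled in Sections \ref{sec:root} and \ref{sec:cubic}. Throughout, $N\ge4$.

\begin{defi}[Corner equations]
A \emph{discrete 3-form} $\Ell$ assigns to each oriented 3-cell $\sigma$ a function $\Ell(\sigma)$ of the real fields at its vertices, with $\Ell(-\sigma)=-\Ell(\sigma)$. For a 4-cell, let $S=d\Ell$ be the sum of $\Ell$ over its oriented facets. The \emph{corner equations} of the 4-cell are $\partial S/\partial x_v=0$, where $v$ runs through its vertices.
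\end{defi}

The Euler-Lagrange equations of $\Ell$ on any 3-manifold in the lattice are sums of corner equations \cite[Theorems 2.5 and 4.2]{BPS}, so we work with the latter only.

On an octahedron $[ijk\ell]$ with $i<j<k<\ell$ put
\begin{equation}\label{abc}
a=x_{ij}x_{k\ell},\qquad b=-x_{ik}x_{j\ell},\qquad c=x_{i\ell}x_{jk},\qquad P=a+b+c .
\end{equation}
The dKP equation is $P=0$, and $\mathrm{dKP}^-$ is $ab+bc+ca=0$. With $\lambda(z)=-\int_0^z t^{-1}\log|1-t|\,dt$ and $\Lambda(z)=\lambda(z)-\lambda(1/z)$, define
\begin{equation}\label{Leps}
\Ell_\eps([ijk\ell])=\tfrac12\bigl(\Lambda(-a/b)+\Lambda(-b/c)+\Lambda(-c/a)\bigr)+\eps P^2 .
\end{equation}
On tetrahedra $\Ell_\eps=0$, and on a cube of $\Z^N$ we take the value on the inscribed octahedron. The form of \cite{BPS} is $\Ell_0$. A field is \emph{non-singular} if $abc(a+b)(b+c)(c+a)\ne0$ on all octahedra concerned. This is the domain where \eqref{Leps} is smooth. For a solution of dKP it just means that the fields involved are non-zero.

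\begin{theo}\label{th:equiv}
Let $\eps\neq0$. A non-singular field solves the corner equations of $\Ell_\eps$ on a 4-ambo-simplex of $Q(A_N)$ if and only if it solves dKP on the five octahedral facets. It solves them on a 4D cube of $\Z^N$ if and only if it solves dKP on the eight facets.
\end{theo}

\begin{theo}\label{th:zero}
Let $\eps=0$.
\begin{enumerate}
\item[(a)] On a 4-ambo-simplex, every non-singular solution of the corner equations solves either the five dKP equations or the five $\mathit{dKP}^-$ equations.
\item[(b)] On $\Z^4$, the non-singular field
\begin{equation}\label{counter}
x(n)=3^{\,n_1n_2+n_2n_3+n_3n_4}\;5^{\,n_1n_3+n_2n_4}\;6^{\,n_1n_4}
\end{equation}
solves all corner equations, but on no cube does it solve dKP or $\mathit{dKP}^-$.
\end{enumerate}
\end{theo}

Part (b) disproves \cite[Theorem 1.5]{BPS}. Part (a) is \cite[Theorem 1.3]{BPS}. The argument given there compares coefficients in a relation that is only known to hold at one point, so we include a complete proof.

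For the converse we fix a field $x^\circ$ on $Q(A_N)$ and work with real-analytic germs at $x^\circ$. Equations and 3-forms may change arbitrarily from cell to cell.

\begin{defi}[Consistent system, cf.\ \cite{ABS}]
A \emph{system of octahedron type} assigns to each octahedron an equation $Q=0$ in its six fields, such that $Q(x^\circ)=0$ and all six derivatives $Q_v=\partial Q/\partial x_v$ are non-zero at $x^\circ$. It is \emph{consistent} if on every 4-ambo-simplex the five equations define a manifold of dimension seven.
\end{defi}

\begin{defi}[Compatible and trivial forms]
A 3-form is \emph{compatible} with a system if, on every 4-cell, the equations on the facets imply the corner equations. It is \emph{null} if its corner equations hold identically. It is \emph{trivial} if it is the sum of a null form and a form that is divisible by $Q^2$ on every octahedron (or cube) and vanishes on tetrahedra.
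\end{defi}

Compatibility is the least that a variational formulation has to satisfy. Trivial forms are always compatible, and they can be written down for any equations, consistent or not.

\begin{theo}\label{th:class}
For a consistent system on $Q(A_N)$, the space of compatible 3-forms modulo trivial ones has dimension at most one. The dimension is one if and only if invertible point transformations $x(n)\mapsto f_n(x(n))$ turn the system into one of the following:
\begin{enumerate}
\item[(i)] dKP, near a nowhere vanishing solution;
\item[(ii)] the linearization of dKP at a nowhere vanishing solution $\tau$, that is,
\[
\tau_{ij}\tau_{k\ell}(x_{ij}+x_{k\ell})-\tau_{ik}\tau_{j\ell}(x_{ik}+x_{j\ell})+\tau_{i\ell}\tau_{jk}(x_{i\ell}+x_{jk})=0 .
\]
\end{enumerate}
The space is spanned by $\Ell_0$ in case (i), and by the quadratic Taylor term of $\Ell_0(\tau e^{x})$ in case (ii).
\end{theo}

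Denote the pairs of opposite fields of an octahedron by $X,X'$ and $Y,Y'$ and $Z,Z'$. The list of \cite{ABS} reads
\begin{gather}
XX'-YY'+ZZ'=0,\tag{$\chi_1$}\\
(X-Z')(Y-X')(Z-Y')+(Z'-Y)(X'-Z)(Y'-X)=0,\tag{$\chi_2$}\\
(Y'-Z')X+(Z'-X')Y+(X'-Y')Z=0,\tag{$\chi_3$}\\
(Y'-Z')/X+(Z'-X')/Y+(X'-Y')/Z=0,\tag{$\chi_4$}\\
(Y'-X')/Z=Z'(1/Y-1/X).\tag{$\chi_5$}
\end{gather}
Here $(\chi_2)$ is the Schwarzian and $(\chi_3)$ the potential lattice KP equation. For this list we can also treat $\Z^N$, where a 3-form may depend on all eight fields of a cube.

\begin{theo}\label{th:list}
Consider a consistent system all of whose equations are of the types $(\chi_1)$--$(\chi_5)$. If one of $(\chi_2)$--$(\chi_5)$ occurs, then every compatible 3-form, on $Q(A_N)$ or on $\Z^N$, is trivial. For the dKP system, every compatible 3-form on either lattice is the sum of a trivial form and a unique constant multiple of $\Ell_0$.
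\end{theo}

This does not conflict with \cite{N}, since the exterior derivative of a trivial form also has a double zero, up to a constant.

Sections \ref{sec:root}--\ref{sec:octroot} treat the root lattice: first general 3-forms, then dKP, then arbitrary equations. Sections \ref{sec:cubic}--\ref{sec:octcubic} do the same for the cubic lattice. Two longer arguments are placed in the appendices.

\section{The root lattice $Q(A_N)$}\label{sec:root}

We use the notation of \cite{ABS,BPS}. The lattice consists of the points of $\Z^{N+1}$ with coordinate sum zero, and the directions are numbered $0,\dots,N$. For a base point $n$ with the appropriate coordinate sum we write $x_i=x(n+e_i)$, $x_{ij}=x(n+e_i+e_j)$, and so on. The shift of the base point by $e_i$ is denoted by $T_i$.

The 2-cells are black triangles $\{x_i,x_j,x_k\}$ and white triangles $\{x_{ij},x_{ik},x_{jk}\}$. For four given directions, the fields with one, two or three distinct indices form a black tetrahedron, an octahedron $[ijk\ell]$, or a white tetrahedron. For five directions, the fields with one, two, three or four indices form a black 4-simplex, a black 4-ambo-simplex, a white 4-ambo-simplex, or a white 4-simplex. Transposing two directions reverses the orientation.

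All facets of a 4-simplex are tetrahedra. For a form vanishing on tetrahedra, the function $S$ on a black and on a white 4-ambo-simplex is, respectively,
\begin{gather*}
\Ell([ijk\ell])-\Ell([ijkm])+\Ell([ij\ell m])-\Ell([ik\ell m])+\Ell([jk\ell m]),\\
\Ell(T_m[ijk\ell])-\Ell(T_\ell[ijkm])+\Ell(T_k[ij\ell m])-\Ell(T_j[ik\ell m])+\Ell(T_i[jk\ell m]).
\end{gather*}

The octahedron $[ijk\ell]$ has three \emph{diagonals}
\[
A=\{ij,k\ell\},\qquad B=\{ik,j\ell\},\qquad C=\{i\ell,jk\}.
\]
Any two of them span an \emph{equator}, which is a cycle of four edges. We direct the twelve edges according to $A\to B\to C\to A$. This depends only on the orientation and is reversed with it. Renaming $x_{k\ell m}$ as $x_{ij}$, and so on, turns a white 4-ambo-simplex into a black one and preserves $A,B,C$ on every octahedral facet. We call this \emph{complementation}.

Now fix a consistent system. On an octahedron let $H=\{Q=0\}$. Any five of the six fields are coordinates on $H$. We write $f\approx g$ if $Q^2$ divides $f-g$, that is, if $f-g$ and its gradient vanish on $H$.

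On a 4-ambo-simplex let $V$ be the solution manifold. A vertex $v$ lies in three octahedral facets, and their equations can be solved for the three fields not adjacent to $v$. Since $\dim V=7$, these three equations imply the other two, and
\begin{equation}\label{coord}
\text{$x_v$ and its six neighbours are coordinates on $V$.}
\end{equation}

\begin{lemma}\label{lem:simplex}
Let $I$ be a finite set and $1\le p\le|I|-2$. Let $\varphi$ be a $p$-cocycle on the simplex with vertex set $I$, such that $\varphi(i_0,\dots,i_p)$ depends only on $x_{i_0},\dots,x_{i_p}$ and possibly on parameters. Then $\varphi=d\psi$, where $\psi(i_1,\dots,i_p)$ depends only on $x_{i_1},\dots,x_{i_p}$ and the parameters.
\end{lemma}

\begin{proof}
Let $R_i$ be the substitution $x_i=x_i^\circ$. For $J\subset I$ put
\[
\varphi_J=\prod_{i\in J}(1-R_i)\prod_{i\notin J}R_i\,\varphi .
\]
These are cocycles with sum $\varphi$. The cocycle $\varphi_J$ depends only on the fields indexed by $J$ and vanishes on faces not containing $J$. If $\varphi_J\ne0$, then $|J|\le p+1$, so we can choose $m\notin J$. The cochain $\psi_J(i_1,\dots,i_p)=\varphi_J(m,i_1,\dots,i_p)$ satisfies $d\psi_J=\varphi_J$ and vanishes unless $J\subset\{i_1,\dots,i_p\}$. Take $\psi=\sum\psi_J$.
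\end{proof}

\begin{lemma}\label{lem:tetra}
Every compatible 3-form differs by a null form from one that vanishes on tetrahedra.
\end{lemma}

\begin{proof}
Subtract constants so that $\Ell$ vanishes at $x^\circ$. A 4-simplex carries no equations, so on it $d\Ell$ is constant, hence zero. Every black triangle or tetrahedron lies in exactly one simplex $\{x_0,\dots,x_N\}$, and similarly for the white ones. Lemma \ref{lem:simplex} with $p=3$ therefore gives a 2-form $\psi$ with $d\psi=\Ell$ on all tetrahedra. The form $d\psi$ is null.
\end{proof}

We write $\delta$ for the differential with respect to the fields. The next lemma separates variables in the same manner as the derivation of tripodal forms in \cite{ABS}.

\begin{lemma}\label{lem:edges}
Let $\Ell$ be compatible and vanish on tetrahedra. One can assign to every edge $vw$ of the lattice a function $s_{vw}=s_{wv}$ of $x_v,x_w$, depending linearly on $\Ell$, with the following properties.
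\begin{enumerate}
\item[(a)] On every octahedron, the 2-form $\omega=\sum_{v\to w}s_{vw}\,\delta x_v\wedge\delta x_w$ restricts to zero on $H$.
\item[(b)] If all $s_{vw}$ vanish identically, then $\Ell$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $v$ and put $y_{ik}=x(v-e_i+e_k)$. For the octahedron $[ijk\ell]$ with base point $v-e_i-e_j$, let $G^{ij}_{k\ell}$ be the restriction of $\partial\Ell/\partial x_v$ to $H$, written as a function of $x_v,y_{ik},y_{i\ell},y_{jk},y_{j\ell}$. It is skew in each pair of indices. By \eqref{coord}, compatibility is equivalent to the identities
\begin{equation}\label{G}
G^{ij}_{k\ell}+G^{ij}_{\ell m}+G^{ij}_{mk}=0,\qquad G^{ij}_{k\ell}+G^{jm}_{k\ell}+G^{mi}_{k\ell}=0
\end{equation}
in independent variables, at all vertices $v$. Differentiation gives
\[
\frac{\partial G^{ij}_{k\ell}}{\partial y_{i\ell}}=\frac{\partial G^{ij}_{m\ell}}{\partial y_{i\ell}}=\frac{\partial G^{im}_{k\ell}}{\partial y_{i\ell}} .
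\]
Hence this derivative depends only on $x_v$ and $y_{i\ell}$. It is also independent of $(j,k)$: at least three indices are available, so any two such pairs are connected by changing one entry at a time.

For $w=v-e_i+e_\ell$, let $f_{vw}(x_v,x_w)$ be the primitive of this derivative in $x_w$ that vanishes at $x_w^\circ$. In the octahedron, $v$ lies on $A$, the fields $y_{i\ell},y_{jk}$ lie on $B$, and $y_{ik},y_{j\ell}$ lie on $C$. Therefore
\[
G^{ij}_{k\ell}=\sum_{w:\,v\to w}f_{vw}-\sum_{w:\,w\to v}f_{vw}+g_v(x_v),
\]
where $g_v$ may depend on the octahedron. Put $\vartheta_{vw}=f_{vw}\,\delta x_v-f_{wv}\,\delta x_w=-\vartheta_{wv}$. At the points of $H$ we obtain the equality of covectors in $\R^6$
\[
\delta\Ell=\sum_{v\to w}\vartheta_{vw}+\sum_v g_v(x_v)\,\delta x_v .
\]
Define $s_{vw}$ by $\delta\vartheta_{vw}=s_{vw}\,\delta x_v\wedge\delta x_w$. Restricting the last display to $H$ and applying $\delta$ gives (a).

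If all $s_{vw}$ vanish, then $\vartheta_{vw}=\delta U_{vw}$ with $U_{vw}=-U_{wv}$. Let $\Ell'=\sum_{v\to w}U_{vw}+\sum_v\int g_v$ on octahedra and $\Ell'=0$ on tetrahedra. The partial derivatives of $\Ell'$ equal the functions $G$ identically, so $\Ell'$ is null by \eqref{G}. The gradient of $\Ell-\Ell'$ vanishes on $H$, so $\Ell\approx\Ell'+\mathrm{const}$ on each octahedron. This proves (b).
\end{proof}

For $\Ell_0$, the 2-form $\omega$ has constant coefficients in the variables $\log|x_v|$. In that case (a) is the familiar invariance of the cluster 2-form under a mutation \cite{GSV}.

\section{The dKP equation on $Q(A_N)$}\label{sec:dkproot}

By complementation it suffices to consider a black 4-ambo-simplex. Call its directions $0,\dots,4$. In this section and in Appendix \ref{app:zero} we extend the fields $x_{ij}$, $i<j$, to a skew-symmetric matrix. A transposition of indices then changes the signs of $a,b,c$ and interchanges two of them. So formula \eqref{Leps} for $\Ell_0$ is valid for every order of the indices.

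Let $P_m$ be the polynomial \eqref{abc} on the facet without the index $m$, and put $\pi_m=(-1)^mP_m$. These signed Pfaffians satisfy the classical identity
\begin{equation}\label{pf}
\sum_{m}x_{im}\pi_m=0,\qquad i=0,\dots,4 .
\end{equation}
Thus, for non-zero fields, any three of the five dKP equations imply the others, and dKP is consistent.

From $z\Lambda'(z)=\log|z|-2\log|1-z|$ we get
\begin{equation}\label{der}
x_{ij}\frac{\partial\Ell_0([ijk\ell])}{\partial x_{ij}}=\log\Bigl|\frac{a+c}{a+b}\Bigr|+\frac12\log\Bigl|\frac bc\Bigr| .
\end{equation}
The derivatives at the other vertices follow by cyclic permutation of $a,b,c$. Let $(ijk\ell m)$ be an even permutation. The product of $b/c$ over the octahedra $[ijk\ell]$, $[ij\ell m]$, $[ijmk]$ equals $-1$. Hence, with $S_\eps=d\Ell_\eps$ and as in \cite{BPS},
\begin{equation}\label{E}
x_{ij}\frac{\partial S_0}{\partial x_{ij}}=\log|E_{ij}|,\qquad E_{ij}=\prod\frac{a+c}{a+b},
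\end{equation}
where the product is taken over the same three octahedra.

\begin{proof}[Proof of Theorem \ref{th:equiv} for $Q(A_N)$]
On solutions of dKP we have $(a+c)/(a+b)=b/c$, so $E_{ij}=-1$. The terms $P_m^2$ have zero gradient there. Thus dKP implies the corner equations, for every $\eps$.

Conversely, fix $i$ and multiply the four fields with index $i$ by $t$. On the facet without $i$ nothing changes. On the other four facets $a,b,c$ are all multiplied by $t$. So $S_0$ is invariant, and differentiation at $t=1$ gives
\[
\sum_{j\ne i}x_{ij}\frac{\partial S_\eps}{\partial x_{ij}}=2\eps\sum_{m\ne i}(-1)^mP_m^2 .
\]
If the corner equations hold and $\eps\ne0$, each of the five numbers $(-1)^iP_i^2$ equals the sum of all five. Hence they all vanish.
\end{proof}

The same argument applies to the trivial form $\eps P^2$ alone. (For the use of double zeros in multiform theory see \cite{SNC,N}.) The form $\Ell_\eps$, however, has the same values and the same first variation as $\Ell_0$ on solutions, and it is not trivial.

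\begin{lemma}\label{lem:nontriv}
The two forms named in Theorem \ref{th:class} are compatible with the respective systems and are not trivial. The form $\Ell_0$ is not trivial on $\Z^N$ either.
\end{lemma}

\begin{proof}
We have just seen that $\Ell_0$ is compatible. Suppose that $\Ell_0\approx\Ell'$ with $\Ell'$ null. Two opposite vertices $v,v'$ of an octahedron lie in only one common facet of an adjacent 4-ambo-simplex or 4D cube. Hence $\partial^2\Ell'/\partial x_v\partial x_{v'}=0$. By \eqref{der}, on $H$ we have
\[
\frac{\partial\Ell'}{\partial x_{ij}}=\frac{3}{2x_{ij}}\log\Bigl|\frac bc\Bigr|,\qquad
\frac{\partial\Ell'}{\partial x_{ik}}=\frac{3}{2x_{ik}}\log\Bigl|\frac ca\Bigr| .
\]
The first equation does not contain $x_{k\ell}$ and the second does not contain $x_{j\ell}$, so both hold identically. They give the two different values $\pm3/(2x_{ij}x_{ik})$ for one mixed derivative, a contradiction.

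Since the gradient of $S_0$ vanishes on $V$, its Hessian at $\tau$ annihilates the tangent space of $V$. This is the compatibility of the quadratic form with system (ii). On $H$, the derivatives of that form at vertices of $A$ and of $B$ are $\frac32(x_B-x_C)$ and $\frac32(x_C-x_A)$, where $x_A,x_B,x_C$ are the sums of the fields over the diagonals. The same contradiction follows.
\end{proof}

\begin{rem}[Closure relation]
On the non-singular solutions of dKP, the function $S_\eps=S_0$ is locally constant. The positive solutions form a connected set, parametrized by $x_{01},\dots,x_{04},x_{12},x_{23},x_{34}>0$. On it $S_\eps$ takes the value $-\pi^2/4$ computed in \cite[Theorem 3.2]{BPS}. So $\Ell_\eps+\pi^2/4$ is closed on positive solutions. The restriction to a component matters, because an odd permutation of the indices of the skew matrix preserves dKP and changes the sign of $S_0$.
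\end{rem}

\section{Octahedron-type equations on $Q(A_N)$}\label{sec:octroot}

Fix a consistent system and a compatible form that vanishes on tetrahedra. In Lemmas \ref{lem:one}--\ref{lem:tau} we assume that its functions $s_{vw}$ do not all vanish identically.

\begin{lemma}\label{lem:one}
Suppose that $s_{vw}\not\equiv0$ for some edge of a given octahedron. Then there are non-vanishing functions $\gamma_v(x_v)$ at its vertices such that $Q_v/Q_{v'}=\gamma_v/\gamma_{v'}$ on $H$ for every diagonal $vv'$. Moreover, $s_{vw}/(\gamma_v\gamma_w)$ is one and the same constant on the four edges of each equator.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:edges}(a), at the points of $H$ we can write $\omega=\delta Q\wedge\sum_v\nu_vQ_v\,\delta x_v$ with functions $\nu_v$ on $H$. Since $\omega$ has no term belonging to a diagonal, $\nu_v=\nu_{v'}$. For the edges we get
\begin{equation}\label{snu}
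s_{vw}=Q_vQ_w(\nu_w-\nu_v),\qquad v\to w .
\end{equation}
The differences $\nu_B-\nu_A$, $\nu_C-\nu_B$, $\nu_A-\nu_C$ have sum zero, so at least two of them are not identically zero. Thus every diagonal $vv'$ lies in an equator $vwv'w'$ with non-zero $s$, and on $H$
\begin{equation}\label{ratio}
\frac{Q_v}{Q_{v'}}=\frac{s_{vw}}{s_{v'w}}=\frac{s_{vw'}}{s_{v'w'}} .
\end{equation}
The four fields of the equator are part of a coordinate system on $H$. Hence this ratio depends only on $x_v,x_{v'}$, and its mixed logarithmic derivative vanishes. As it is finite and non-zero at $x^\circ$, it has the form $\gamma_v/\gamma_{v'}$.

By \eqref{snu}, the four functions $s_{vw}/(\gamma_v\gamma_w)$ of any equator now agree on $H$. Opposite edges have no field in common, so these functions are constant.
\end{proof}

\begin{lemma}\label{lem:global}
There are non-vanishing functions $\gamma_v(x_v)$ at all vertices of the lattice and a sign $\kappa$ such that $s_{vw}=\kappa\gamma_v\gamma_w$ on all edges.
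\end{lemma}

\begin{proof}
By Lemma \ref{lem:one}, the property $s\not\equiv0$ passes from one edge of an equator to the others. For distinct $i,j,k,\ell$, the edges from $v$ to $v-e_i+e_k$ and to $v-e_j+e_\ell$ lie in a common equator. The disjointness graph of the two-element subsets of $\{0,\dots,N\}$ is connected for $N\ge4$. So the property spreads to all edges at $v$, and then to the whole lattice.

On each octahedron the three constants of Lemma \ref{lem:one} are therefore non-zero. Rescaling the $\gamma_v$ by one constant per diagonal, we make all three equal to the sign $\kappa$ of their product. For a triangle $uvw$ we then have $\kappa\gamma_v^2=s_{uv}s_{vw}/s_{uw}$. The octahedra at $v$ are connected through common triangles at $v$ (change one of $i,j,k,\ell$ at a time). Hence $\kappa$ and $|\gamma_v|$ do not depend on the octahedron.

It follows that $s_{vw}=\kappa\,\epsilon_{vw}|\gamma_v||\gamma_w|$, with signs $\epsilon_{vw}$ whose product around every triangle is $1$. The triangles form the 2-skeleton of a cell decomposition of $\R^N$. So $\epsilon_{vw}=\epsilon_v\epsilon_w$ for suitable signs $\epsilon_v$, and we take $\gamma_v=\epsilon_v|\gamma_v|$.
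\end{proof}

We pass to the new fields $\theta_v=\int_{x_v^\circ}^{x_v}\gamma_v$ and denote their sums over the diagonals by $\theta_A,\theta_B,\theta_C$. In these fields $s_{vw}=\kappa$. By \eqref{ratio}, the two derivatives of $Q$ on a diagonal agree on $H$. Call them $q_A,q_B,q_C$. By \eqref{snu}, $\nu_B-\nu_A=\kappa/(q_Aq_B)$ and cyclically, whence
\[
q_A+q_B+q_C=0 .
\]
Thus $H$ is invariant under all translations of the $\theta_v$ that preserve the differences of $\theta_A,\theta_B,\theta_C$. It is the preimage of a curve through the origin in the plane of these differences. Put
\[
u_{ij,k\ell}=\theta_B-\theta_C=\theta_{ik}+\theta_{j\ell}-\theta_{i\ell}-\theta_{jk},\qquad K_{ij,k\ell}=-q_B/q_C\neq0,1 .
\]
Since $q_A\ne0$, the curve is parametrized by $u_{ij,k\ell}$. So $K=K_{ij,k\ell}$ is a function of $u_{ij,k\ell}$, and on $H$
\begin{equation}\label{ode}
(K-1)\,\delta\theta_A=K\,\delta\theta_B-\delta\theta_C .
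\end{equation}

\begin{lemma}\label{lem:exp}
On the solution manifold of a black 4-ambo-simplex, and after complementation on that of a white one,
\begin{equation}\label{KKK}
K_{ij,k\ell}\,K_{ij,\ell m}=K_{ij,km}.
\end{equation}
There is a constant $\mu$ such that the equation on every octahedron is
\begin{equation}\label{expeq}
q_A^\circ e^{\mu\theta_A}+q_B^\circ e^{\mu\theta_B}+q_C^\circ e^{\mu\theta_C}=0\ \ (\mu\ne0),\qquad
q_A^\circ\theta_A+q_B^\circ\theta_B+q_C^\circ\theta_C=0\ \ (\mu=0),
\end{equation}
where $q^\circ$ denotes the value of $q$ at $\theta=0$.
\end{lemma}

\begin{proof}
By \eqref{coord}, at every point of $V$ there is a tangent vector with $\delta\theta_{ij}=\delta\theta_{ir}=0$ and arbitrary $\delta\theta_{jr}=z_r$, for $r=k,\ell,m$. By \eqref{ode}, its components $\delta\theta_{k\ell},\delta\theta_{\ell m},\delta\theta_{km}$ are non-zero multiples of
\[
K_{ij,k\ell}z_\ell-z_k,\qquad K_{ij,\ell m}z_m-z_\ell,\qquad K_{ij,km}z_m-z_k .
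\]
The equation on $[ik\ell m]$ gives a non-trivial linear relation between these three linear forms in $z$. Their determinant therefore vanishes, which is \eqref{KKK}.

The arguments $u_{ij,k\ell}$ and $u_{ij,\ell m}$ are independent on $V$, and their sum is $u_{ij,km}$. So \eqref{KKK} is Pexider's functional equation. Differentiating it shows that the three functions have the same constant logarithmic derivative $\mu$.

With $K=K^\circ e^{\mu u}$, equation \eqref{ode} determines $\theta_A-\theta_C$ as a function of $u$. The curve \eqref{expeq} passes through the origin and satisfies the same differential equation, so it defines $H$. It follows from \eqref{expeq} that every labelling of the octahedron gives the same $\mu$. Any two octahedra of a 4-ambo-simplex have a common vertex, and all octahedra are connected through 4-ambo-simplices. Hence $\mu$ is the same everywhere.
\end{proof}

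The following lemma is derived from \eqref{KKK} in Appendix \ref{app:tau}.

\begin{lemma}\label{lem:tau}
There is a nowhere vanishing function $\tau$ on $Q(A_N)$ such that, on every octahedron $[ijk\ell]$ with $i<j<k<\ell$,
\[
\tau_{ij}\tau_{k\ell}:\tau_{ik}\tau_{j\ell}:\tau_{i\ell}\tau_{jk}=q_A^\circ:-q_B^\circ:q_C^\circ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:class}]
By Lemma \ref{lem:tetra} we may restrict ourselves to forms vanishing on tetrahedra. Fix an edge $vw$. By Lemmas \ref{lem:global} and \ref{lem:edges}(b), the kernel of the linear functional $\Ell\mapsto s_{vw}(x^\circ)$ consists of trivial forms. So the dimension is at most one.

If a non-trivial form exists, Lemmas \ref{lem:exp} and \ref{lem:tau} apply. The function $\tau$ solves dKP because $q_A^\circ+q_B^\circ+q_C^\circ=0$. For $\mu\ne0$ the system is dKP in the fields $\tau_ve^{\mu\theta_v}$. For $\mu=0$ it is system (ii) in the fields $\theta_v$. The converse and the last assertion follow from Lemma \ref{lem:nontriv}.
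\end{proof}

Call a pair of vertices $v,w$ of an octahedron \emph{separated} if the restriction of $Q_v/Q_w$ to $H$ depends only on $x_v$ and $x_w$. This property is independent of the choice of $Q$ and invariant under point transformations.

\begin{lemma}\label{lem:sep}
For $(\chi_2)$--$(\chi_5)$, the diagonal $XX'$ is not separated. For $(\chi_1)$--$(\chi_5)$, every triangle of the octahedron has an edge that is not separated.
\end{lemma}

\begin{proof}
Each formula below expresses a ratio on $H$ through at most four fields, which are independent on $H$.

For $(\chi_1)$ we have $Q_X/Q_Y=-X'/Y'$, and similarly for all edges.

For $(\chi_2)$, expansion gives
\[
Q=XX'(Y+Y'-Z-Z')+YY'(Z+Z'-X-X')+ZZ'(X+X'-Y-Y').
\]
So $H$ has all symmetries of the octahedron, and $Q=0$ means that the polynomials $\phi_X(t)=(t-X)(t-X')$, $\phi_Y$, $\phi_Z$ are linearly dependent. Using this dependence in $Q_X=(\phi_Z-\phi_Y)(X')$ and its analogues, we find
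\[
\frac{Q_X}{Q_{X'}}=\frac{(X'-Y)(X'-Y')}{(X-Y)(X-Y')},\qquad \frac{Q_X}{Q_Y}=-\frac{(Y-Z)(Y-Z')}{(X-Z)(X-Z')} .
\]

Equation $(\chi_3)$ says that the points $(X,X')$, $(Y,Y')$, $(Z,Z')$ are collinear. Hence
\[
\frac{Q_X}{Q_{X'}}=-\frac{Y'-X'}{Y-X},\qquad \frac{Q_X}{Q_Y}=\frac{Y-Z}{Z-X}.
\]
A formula of the second kind holds for any two unprimed or any two primed fields, and every triangle contains such a pair.

Inverting $X,Y,Z$ turns $(\chi_4)$ into $(\chi_3)$, and $(\chi_5)$ into $Z(Y'-X')-Z'(Y-X)=0$. For the latter equation, $Q_X/Q_{X'}$ is as for $(\chi_3)$, and
\[
\frac{Q_Z}{Q_X}=\frac{Y-X}{Z},\quad \frac{Q_Z}{Q_{X'}}=\frac{X'-Y'}{Z},\quad \frac{Q_{Z'}}{Q_X}=\frac{X-Y}{Z'},\quad \frac{Q_{Z'}}{Q_{X'}}=\frac{Y'-X'}{Z'} .
\]
Every triangle contains one of these four edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list} for $Q(A_N)$]
If a non-trivial compatible form exists, then all diagonals of all octahedra are separated, by Lemmas \ref{lem:global} and \ref{lem:one}. Lemma \ref{lem:sep} then excludes $(\chi_2)$--$(\chi_5)$. The statement on dKP is part of Theorem \ref{th:class}.
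\end{proof}

\section{The cubic lattice $\Z^N$}\label{sec:cubic}

Forgetting the coordinate $n_0$ identifies $Q(A_N)$ with $\Z^N$; see \cite[Section 4]{BPS}. The cube $\{jk\ell\}$ is the union of two tetrahedra and the octahedron $[0jk\ell]$. It carries the equation of this octahedron, which involves $x_j,x_k,x_\ell,x_{jk},x_{j\ell},x_{k\ell}$ but neither $x$ nor $x_{jk\ell}$. From now on $H$ is its zero set in all eight variables. The \emph{level} of a field in a cube or a 4D cube is its number of indices.

On the 4D cube $\{jk\ell m\}$ we have $S=S^--S^+$, where
\begin{align*}
S^-&=\Ell(\{jk\ell\})-\Ell(\{jkm\})+\Ell(\{j\ell m\})-\Ell(\{k\ell m\}),\\
S^+&=\Ell(T_m\{jk\ell\})-\Ell(T_\ell\{jkm\})+\Ell(T_k\{j\ell m\})-\Ell(T_j\{k\ell m\}).
\end{align*}
The 4D cube is the union of two 4-simplices and two 4-ambo-simplices. The black 4-ambo-simplex consists of the levels 1 and 2, and the white one of the levels 2 and 3. They meet in the \emph{middle octahedron} $[jk\ell m]$.

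For a consistent system, the equations on the four lower facets imply the one on the middle octahedron, and so do those on the four upper facets. Let $V^-$ and $V^+$ be the solution manifolds of the two 4-ambo-simplices. The solution manifold $W$ of the 4D cube consists of a point of $V^-$ and a point of $V^+$ that agree on level 2, together with arbitrary $x$ and $x_{jk\ell m}$. By \eqref{coord}, applied at $x_{jk}$, it has the coordinates
\begin{equation}\label{W}
x;\qquad x_j,\ x_k;\qquad x_{jk},\ x_{j\ell},\ x_{k\ell},\ x_{jm},\ x_{km};\qquad x_{jk\ell},\ x_{jkm};\qquad x_{jk\ell m}.
\end{equation}

Summation over the three cells of a cube turns a 3-form on $Q(A_N)$ into one on $\Z^N$. By the above decomposition, this preserves null forms, trivial forms and compatible forms.

\section{The dKP equation on $\Z^N$}

\begin{proof}[Proof of Theorem \ref{th:equiv} for $\Z^N$]
By \eqref{pf}, the eight dKP equations imply dKP on the middle octahedron. The function $S$ of the 4D cube is the difference of those of its two 4-ambo-simplices, so it is critical by Section \ref{sec:dkproot}.

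Conversely, multiply the eight fields with index $m$ by $t$, and the other eight by $t^{-1}$. On the six facets containing the direction $m$, the products $a,b,c$ do not change. On $\{jk\ell\}$ they are multiplied by $t^{-2}$, and on $T_m\{jk\ell\}$ by $t^2$. The derivative of $S$ at $t=1$ is therefore
\[
-4\eps\bigl(P(\{jk\ell\})^2+P(T_m\{jk\ell\})^2\bigr).
\]
It vanishes on solutions of the corner equations, so dKP holds on these two facets. The other three directions give the remaining six.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}(b)]
For the field \eqref{counter}, the ratio $a:b:c$ on a cube depends only on the directions of the cube. It is listed in the table below. In each case the field is non-singular, and $a+b+c$ and $ab+bc+ca$ are non-zero.

Let $\sigma_m$ be the oriented lower facet of a 4D cube without the direction $m$, and put $D_{mj}=\exp\bigl(2x_j\,\partial\Ell_0(\sigma_m)/\partial x_j\bigr)$. Formula \eqref{der} gives
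\[
\begin{array}{c|c|c|cccc}
m&\sigma_m&a:b:c&D_{m1}&D_{m2}&D_{m3}&D_{m4}\\\hline
1&-\{234\}&3:-5:3&&1/15&1&15\\
2&\phantom{-}\{134\}&3:-6:5&128/15&&15&1/128\\
3&-\{124\}&5:-6:3&1/128&15&&128/15\\
4&\phantom{-}\{123\}&3:-5:3&15&1&1/15&
\end{array}
\]
Opposite vertices of an octahedron give the same number, and the upper facets give the reciprocals. Hence the corner equations at $x_j$ and at $x_{k\ell m}$ both say that $\prod_{r\ne j}D_{rj}=1$. This holds in all four columns.

The corner equation at $x_{jk}$ says that $D_{jk}D_{kj}=D_{\ell m}D_{m\ell}$. For the splittings $12|34$, $13|24$ and $14|23$, both sides equal $128/225$, $1/128$ and $225$, respectively. Finally, $S$ does not depend on $x$ or $x_{1234}$.
\end{proof}

\section{Octahedron-type equations on $\Z^N$}\label{sec:octcubic}

We first remove the dependence of a compatible form on $x$ and $x_{jk\ell}$, and then extend the form to the root lattice.

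\begin{lemma}\label{lem:six}
Consider a consistent system in which, on every cube $\{jk\ell\}$, some edge of the triangle $x_j,x_k,x_\ell$ is not separated. Then every compatible 3-form on $\Z^N$ differs by a trivial form from one that depends only on the fields of levels 1 and 2 of each cube.
\end{lemma}

\begin{proof}
\emph{Step 1.} Differentiate the corner equations at $x_{jk\ell}$ and at $x_{jk}$ with respect to the free variable $x$. On $W$ this gives
\[
\frac{\partial^2\Ell(\{jk\ell\})}{\partial x\,\partial x_{jk\ell}}=0,\qquad
\frac{\partial^2\Ell(\{jk\ell\})}{\partial x\,\partial x_{jk}}=\frac{\partial^2\Ell(\{jkm\})}{\partial x\,\partial x_{jk}}=:p_{jk}.
\]
Comparing the two expressions for $p_{jk}$ in the coordinates \eqref{W}, we see that $p_{jk}=-p_{kj}$ depends only on $x,x_j,x_k,x_{jk}$, and not on the choice of $\ell$. Choose a 2-form $F$ on the squares of $\Z^N$ with $\partial^2F_{jk}/\partial x\,\partial x_{jk}=p_{jk}$, and put
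\[
M=\frac{\partial}{\partial x}\bigl(\Ell(\{jk\ell\})-F_{jk}-F_{k\ell}-F_{\ell j}\bigr).
\]
The derivatives of $M$ with respect to the fields of levels 2 and 3 vanish on $H$. So $M$ agrees on $H$ with a function $M_0(x,x_j,x_k,x_\ell)$. The derivative of $M-M_0$ in the transversal direction $x_{jk}$ also vanishes on $H$, so $M\approx M_0$. Integration in $x$ yields
\begin{equation}\label{low}
\Ell(\{jk\ell\})\approx F_{jk}+F_{k\ell}+F_{\ell j}+\Ell^-(x,x_j,x_k,x_\ell)+(\text{terms without }x).
\end{equation}

\emph{Step 2.} Step 1 has a mirror image under $n\mapsto-n$, in which the three upper squares of the cube replace the lower ones. We add the exterior derivative of the resulting 2-form, with the appropriate sign. Since the lower squares do not contain $x_{jk\ell}$, we achieve
\begin{equation}\label{up}
\Ell(\{jk\ell\})\approx\Ell^+(x_{jk},x_{j\ell},x_{k\ell},x_{jk\ell})+(\text{terms without }x_{jk\ell}).
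\end{equation}
We apply Step 1 to this new form and claim that all $p_{jk}$ vanish. First derivatives of $\Ell$ on $H$ can be computed from either \eqref{low} or \eqref{up}.

Apply $\partial^2/\partial x_j\,\partial x_{jk\ell}$, taken in the coordinates \eqref{W}, to the corner equation at $x_{jk}$. Four facets contain this vertex. The facet $\{jk\ell\}$ contributes nothing, by \eqref{up}. The fields of $\{jkm\}$ do not depend on $x_{jk\ell}$, and those of $T_k\{j\ell m\}$ do not depend on $x_j$. By \eqref{low}, the facet $T_j\{k\ell m\}$ contributes $\partial(T_jp_{k\ell})/\partial x_{jk}$, which is therefore zero. By symmetry, $T_jp_{k\ell}$ depends only on $x_j$ and $x_{jk\ell}$.

Next, differentiate the corner equation at $x_{jk\ell}$ along a tangent vector $\xi$ of $W$ that moves only the fields of level 1. Its components $\xi_j,\xi_k,\xi_\ell$ are subject only to $\xi_jQ_j+\xi_kQ_k+\xi_\ell Q_\ell=0$, where $Q$ belongs to $\{jk\ell\}$. Again the facet $\{jk\ell\}$ contributes nothing, and we get
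\[
\xi_j\,T_jp_{k\ell}+\xi_k\,T_kp_{\ell j}+\xi_\ell\,T_\ell p_{jk}=0 .
\]
So $(T_jp_{k\ell},T_kp_{\ell j},T_\ell p_{jk})$ is a multiple of $(Q_j,Q_k,Q_\ell)$ on $H$. If the factor were not identically zero, then fixing a generic value of $x_{jk\ell}$ would show that all three edges of the triangle $x_j,x_k,x_\ell$ are separated. This proves the claim.

\emph{Step 3.} We may now take $F=0$. Then \eqref{low} and \eqref{up} give $\Ell\approx\Ell^-+\Ell^{\mathrm{oct}}+\Ell^+$, where $\Ell^{\mathrm{oct}}$ depends only on the levels 1 and 2. We normalize $\Ell^-$ to vanish for $x=x^\circ$.

The fields $x,x_j,x_k,x_\ell,x_m$ are independent on $W$, by \eqref{coord} at $x_j$. So the corner equation at $x$, integrated in $x$, says that $\Ell^-$ is a 2-cocycle on the simplex with vertices $1,\dots,N$, with parameter $x$. By Lemma \ref{lem:simplex}, $\Ell^-=\psi_{jk}+\psi_{k\ell}+\psi_{\ell j}$ with $\psi_{jk}=\psi_{jk}(x,x_j,x_k)$. Regard $\psi$ as a 2-form on $\Z^N$. On the upper squares of a cube it involves only the levels 1 and 2 of that cube. Adding $\pm d\psi$ therefore removes $\Ell^-$ and otherwise changes only $\Ell^{\mathrm{oct}}$. The term $\Ell^+$ is removed in the same way.
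\end{proof}

\begin{lemma}\label{lem:ext}
A compatible 3-form on $\Z^N$ that depends only on the levels 1 and 2 of each cube comes from a compatible 3-form on $Q(A_N)$ vanishing on tetrahedra.
\end{lemma}

\begin{proof}
The form is given on the octahedra containing the direction $0$. Any other octahedron $[jk\ell m]$ is the middle octahedron of exactly one 4D cube. Let $H'$ be its solution manifold.

The corner equations of this 4D cube say that the level 1 derivatives of $S^-$ vanish on $V^-$, that the level 3 derivatives of $S^+$ vanish on $V^+$, and that $\partial S^-/\partial x_v=\partial S^+/\partial x_v$ on $W$ for $v$ of level 2. In the last equation, one side is a function on $V^-$ and the other a function on $V^+$. By \eqref{W}, both equal a function $-\alpha_v$ on $H'$.

The pull-back of $\alpha=\sum\alpha_v\,\delta x_v$ under the submersion $V^-\to H'$ is $-\delta S^-$. So $\alpha$ is closed on $H'$. Take a primitive on $H'$, extend it, and adjust its transversal derivative by adding a multiple of $Q$. This gives a function $\Ell([jk\ell m])$ whose gradient along $H'$ is $(\alpha_v)$. Then $S^\pm+\Ell([jk\ell m])$ is critical on $V^\pm$.

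Thus \eqref{G} holds whenever one of the five indices is $0$. In particular,
\[
G^{ij}_{k\ell}=G^{ij}_{k0}-G^{ij}_{\ell0}=G^{i0}_{k\ell}-G^{j0}_{k\ell}
\]
for non-zero $i,j,k,\ell$. This implies \eqref{G} in the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list} for $\Z^N$]
By Lemmas \ref{lem:sep}, \ref{lem:six} and \ref{lem:ext}, a compatible form differs by a trivial one from a form that comes from a compatible form on $Q(A_N)$. For the latter, the theorem was proved in Section \ref{sec:octroot}. The multiple of $\Ell_0$ is unique by Lemma \ref{lem:nontriv}.
\end{proof}

\section{Conclusion}

On both lattices, the dKP equation is exactly the Euler-Lagrange system of the non-trivial 3-form $\Ell_\eps$, $\eps\ne0$. On $Q(A_N)$, the existence of a non-trivial compatible 3-form singles out dKP among all consistent systems of octahedron type that cannot be linearized by point transformations.

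The non-existence statements concern the setting of \cite{BPS}: one scalar field, and a 3-form that depends on the vertices of a single cell. They do not exclude formulations of $(\chi_2)$--$(\chi_5)$ with auxiliary fields or larger stencils.

\appendix

\section{Proof of Theorem \ref{th:zero}(a)}\label{app:zero}

We use the notation of Section \ref{sec:dkproot}. By \eqref{E}, all $E_{ij}=\pm1$. Call the pair $ij$ \emph{red} if $E_{ij}=-1$. The colouring is unchanged by the gauge transformations $x_{ij}\mapsto t_it_jx_{ij}$, where we allow complex $t_i\ne0$, and it is equivariant under permutations of the indices. The inversion $x\mapsto x^{-1}$ multiplies $E_{ij}$ by $\prod b/c=-1$, so it exchanges red and non-red pairs.

In the gauge $x_{01}=\dots=x_{04}=1$, the octahedron $[0jk\ell]$ contributes $(x_{jk}+x_{k\ell})/(x_{k\ell}+x_{\ell j})$ to $E_{0j}$. The product of this factor over the cyclic permutations of $j,k,\ell$ is $1$. Hence $E_{01}E_{02}E_{03}E_{04}=1$. By symmetry, every index lies in an even number of red pairs.

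Put $\rho_m=\pi_m\prod_{i\ne m}x_{mi}$. In the same gauge write
\[
(u,p,q,r,s,v)=(x_{12},x_{13},x_{14},x_{23},x_{24},x_{34}).
\]
The pair $01$ is red if and only if
\[
(u+r)(v+p)(q-s)+(r-p)(q-v)(u+s)=0 .
\]
The condition for $02$ is obtained by $u\mapsto-u$, $p\leftrightarrow r$, $q\leftrightarrow s$. The difference of the two left-hand sides is
\[
2pq(v+r-s)-2rs(v+p-q)=2(\rho_1-\rho_2)/u .
\]
Undoing the gauge and permuting the indices, we obtain
\begin{equation}\label{rho}
ij\text{ and }jk\text{ red}\quad\Longrightarrow\quad\rho_i/x_{ij}^2=\rho_k/x_{jk}^2 .
\end{equation}
This relation appears in the proof of \cite[Theorem 3.1]{BPS}. By the parity statement, up to inversion and permutations there are two cases.

\emph{Case 1: all pairs $0k$ are red.} In the above gauge, \eqref{rho} gives $\rho_1=\dots=\rho_4=:\rho$, and \eqref{pf} with $i=1$ gives
\[
\rho_0=\pi_0=\rho\,\frac{v+r-s}{rsv}.
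\]
If $\rho=0$, all five dKP equations hold. Suppose that $\rho\ne0$. By \eqref{rho}, every red pair $k\ell$ in $\{1,2,3,4\}$ satisfies $\rho_0=\rho/x_{k\ell}^2$. Each of these four indices lies in one or three such pairs.

If some index, say $1$, lies in three, then $u^2=p^2=q^2$. So two of $u,p,q$ coincide, and $b+c=0$ on one octahedron. Otherwise we may assume that the red pairs are $12$ and $34$. Then $u^2=v^2$, and the two expressions for $\rho_0$ give $v(v+r-s)=rs$, that is, $(v+r)(v-s)=0$. These factors are $a+c$ and $a+b$ on $[0234]$. Both possibilities contradict non-singularity.

\emph{Case 2: the red pairs are $01,12,23,34,40$.} Read indices modulo $5$, choose the gauge $x_{j,j+1}=1$, and put $w_j=x_{j-1,j+1}$. By \eqref{rho}, all $\rho_j=\pi_jw_{j-1}w_{j+1}$ are equal. They are non-zero, since dKP would make all pairs red. Now \eqref{pf} with $i=0$ reads
\[
(w_0^{-1}-1)(w_2^{-1}-w_3^{-1})=0 .
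\]
Since $1-w_0$ is $a+c$ on $[1234]$, we get $w_2=w_3$. By cyclic symmetry all $w_j$ have the same value $w$. Then $E_{01}=w/(w^2-1)$, so $E_{01}=-1$ gives $\pi_0=1-w-w^2=0$. This contradiction shows that Case 2 does not occur. \qed

\section{Proof of Lemma \ref{lem:tau}}\label{app:tau}

The lemma imposes one condition on each equator $vwv'w'$: it prescribes the non-zero ratio $\tau_v\tau_{v'}/(\tau_w\tau_{w'})$. In each of the following triples of equators, any two conditions imply the third.
\begin{enumerate}
\item[(1)] The three equators of an octahedron.
\item[(2)] The three quadrilateral faces of a prism $\{x_{rs}:r\in\{i,j\},\ s\in\{k,\ell,m\}\}$ in a black 4-ambo-simplex, or of its analogue in a white one.
\end{enumerate}
For (1) this is clear. For (2), note that for any order of the indices the prescribed value of $\tau_{ik}\tau_{j\ell}/(\tau_{i\ell}\tau_{jk})$ is
\[
K^\circ_{ij,k\ell}\,\operatorname{sgn}\bigl((k-i)(k-j)(\ell-i)(\ell-j)\bigr).
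\]
Both factors satisfy \eqref{KKK}, and so does the ratio of the $\tau$'s itself.

Enumerate the lattice points by increasing distance from a generic point $\zeta$. We define $\tau$ inductively, so that the conditions hold on all equators whose vertices have already been treated.

Let $v$ be the next point and put $h=v-\zeta$. For this step only, rename the directions so that $h_0>\dots>h_N$. Write $i\succ k$ if $v-e_i+e_k$ precedes $v$, which means $h_i-h_k>1$. An equator is a Euclidean square, so the squared distances from $\zeta$ have the same sum on both of its diagonals. Hence the equators with last vertex $v$ correspond to the sets $\{i\succ k,\ j\succ\ell\}$ with four distinct indices. If there is none, put $\tau_v=1$. Otherwise each of them prescribes a non-zero value of $\tau_v$, and we must show that these values agree.

By (1) and the induction hypothesis, $\{i\succ k,\ j\succ\ell\}$ and $\{i\succ\ell,\ j\succ k\}$ give the same value whenever both occur. By (2), so do two sets that differ in a single index. In particular, we may always replace a left index by an unused smaller one, or a right index by an unused larger one.

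The index $0$ never occurs on the right, and $N$ never on the left. So we can make both of them occur. Using the first move if necessary, we reach $\{0\succ\ell,\ j\succ N\}$.

Suppose that $j>\ell$. Since $N\ge4$, there is an unused index $m$. If $m<\ell$, replace $j$ by $m$. If $m>j$, replace $\ell$ by $m$. If $\ell<m<j$, replace $\ell$ by $m$ and then $j$ by the former $\ell$. So we may assume that $j<\ell$. Now replace $j$ by $1$ and $\ell$ by $N-1$.

Every equator with last vertex $v$ therefore prescribes the same value as $\{0\succ N-1,\ 1\succ N\}$. \qed

{\small
\begin{thebibliography}{LNQ09}

\bibitem[ABS12]{ABS} V.~E.~Adler, A.~I.~Bobenko, Yu.~B.~Suris, \emph{Classification of integrable discrete equations of octahedron type}, Int. Math. Res. Not. (2012), 1822--1889; arXiv:1011.3527.

\bibitem[BPS15]{BPS} R.~Boll, M.~Petrera, Yu.~B.~Suris, \emph{On the variational interpretation of the discrete KP equation}, arXiv:1506.00729. Theorem numbers refer to the arXiv version.

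\bibitem[GSV05]{GSV} M.~Gekhtman, M.~Shapiro, A.~Vainshtein, \emph{Cluster algebras and Weil-Petersson forms}, Duke Math. J. \textbf{127} (2005), 291--311.

\bibitem[LN09]{LN} S.~B.~Lobb, F.~W.~Nijhoff, \emph{Lagrangian multiforms and multidimensional consistency}, J. Phys. A \textbf{42} (2009), 454013.

\bibitem[LNQ09]{LNQ} S.~B.~Lobb, F.~W.~Nijhoff, G.~R.~W.~Quispel, \emph{Lagrangian multiform structure for the lattice KP system}, J. Phys. A \textbf{42} (2009), 472002.

\bibitem[Nij24]{N} F.~W.~Nijhoff, \emph{Lagrangian multiform structure of discrete and semi-discrete KP systems}, Open Commun. Nonlinear Math. Phys., Special Issue 2 (2024), 91--115; arXiv:2406.13423.

\bibitem[RV25]{RV} J.~J.~Richardson, M.~Vermeeren, \emph{Discrete Lagrangian multiforms for ABS equations II: tetrahedron and octahedron equations}, SIGMA \textbf{21} (2025), 059.

\bibitem[SNC20]{SNC} D.~G.~Sleigh, F.~W.~Nijhoff, V.~Caudrelier, \emph{Variational symmetries and Lagrangian multiforms}, Lett. Math. Phys. \textbf{110} (2020), 805--826.

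\end{thebibliography}
}

\end{document}
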